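\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Dipole sum rule and large $(g-2)_\mu$ without $\tau\to\mu\gamma$ in 3-3-1 models with minimal inverse seesaw neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 3-3-1 and 3-4-1 models with two pairs of inverse seesaw neutrinos and a singly charged Higgs singlet, the limits on $\tau\to\mu\gamma$ and $\mu\to e\gamma$ have been reported to imply $\Delta a_\mu\lesssim1.2\times10^{-9}$. We show that this ceiling can be exceeded, and we derive the bound that replaces it. The one-loop dipole matrix from $W$ and charged Higgs exchange obeys an exact sum rule, containing a term proportional to $m_\tau$ that the earlier argument omits. The resulting bound holds on the whole parameter space and is approached within $2\%$. An explicit solution gives $\Delta a_\mu=2.5\times10^{-9}$, or a muon electric dipole moment of $2\times10^{-22}\,e\,$cm, with one-loop $\Br(\tau\to\mu\gamma)<10^{-11}$. A second solution accommodates the 2023 $1\sigma$ ranges of $(g-2)_e$ and $(g-2)_\mu$ together. Both can be tested through $\tau\to3\mu$.
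\end{abstract}
\maketitle

\section{\label{intro}Introduction}

The models built on $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ \cite{331} form a class labeled by a parameter $\beta$ (331$\beta$). Their $SU(3)_L$ scale is too high for the new gauge bosons to affect $(g-2)_\mu$ appreciably. Sizable effects appear when inverse seesaw (ISS) neutrinos \cite{ISS} and a singly charged Higgs singlet are added, because the lepton chirality can then flip on a heavy neutrino line \cite{Hue21a,Hue21b,Mondal}. The same loops induce lepton flavor violating (LFV) decays.

The minimal version (mISS) has two pairs of singlet neutrinos. Hong \textit{et al.} \cite{Hong} found that its chirally enhanced amplitudes tie $\Delta a_\mu$ to $\Br(\tau\to\mu\gamma)$ once $\mu\to e\gamma$ is suppressed. They obtained $\Delta a_\mu\le1.16\times10^{-9}$ for the normal order (NO) of neutrino masses and $5.5\times10^{-10}$ for the inverted order (IO), and concluded that the minimal model cannot reach the $1\sigma$ range of the $(g-2)_\mu$ data of that time. Nha \textit{et al.} \cite{Nha} recently found the same correlation in a 3-4-1 model, where future $\tau\to\mu\gamma$ searches would lower the ceiling to $5\times10^{-10}$.

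In this work we treat the complete $W$ and charged Higgs amplitudes analytically. They satisfy a matrix sum rule, Eq.~\eqref{eq:sum}, for arbitrary complex couplings and to all orders in the active--sterile mixing. The relation used in Ref.~\cite{Hong} corresponds to setting its right-hand side to zero. That side has no chiral enhancement, and its direct effect on $\Delta a_\mu$ is small. In $\tau\to\mu\gamma$, however, it is proportional to $m_\tau$ rather than $m_\mu$, and it can cancel the enhanced term. Keeping it gives a general bound, Eq.~\eqref{eq:bound}, together with explicit solutions above the earlier ceiling.

The loop functions that we use are known \cite{Lavoura,Crivellin}. Destructive interference in LFV amplitudes has been seen in numerical studies of nonminimal ISS models \cite{Abada14,Hue21a}, and the separation of electron and muon sectors in our second solution follows an idea of Ref.~\cite{Crivellin}. To our knowledge the full sum rule, the bound and the mISS solutions are new.

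The range tested in Ref.~\cite{Hong} was $\Delta a_\mu=(2.49\pm0.48)\times10^{-9}$ \cite{g2old}, along with $\Delta a_e=(3.4\pm1.6)\times10^{-13}$ \cite{ae}. The lattice-based standard model (SM) prediction has since moved the first value to $(3.8\pm6.3)\times10^{-10}$ \cite{WP25}. We use the older range to decide what the model can reach, and then discuss the consequences for the newer one.

The current limits on radiative decays are $\Br(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG}, $\Br(\tau\to e\gamma)<3.3\times10^{-8}$ and $\Br(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{taugam}. We also impose $\Br(\tau\to3\mu)<1.9\times10^{-8}$ \cite{tau3mu}, which was not included in Ref.~\cite{Hong}, as well as $\Br(Z\to\tau\mu)<6.5\times10^{-6}$ and $\Br(h\to\tau\mu)<1.5\times10^{-3}$ \cite{LHC}. Belle II aims at $6.9\times10^{-9}$ for $\tau\to\mu\gamma$ and a few times $10^{-10}$ for $\tau\to3\mu$, and FCC-ee at $10^{-9}$ for $Z\to\tau\mu$ \cite{future}.

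Section~\ref{sec:model} recalls the model. Section~\ref{sec:analytic} derives the sum rule, the bound and the two solutions. Three parameter points are evaluated in Sec.~\ref{sec:num}, and Sec.~\ref{sec:con} summarizes the results. The Appendices contain the Higgs sector, the master functions and the nondipole amplitudes.

\section{\label{sec:model}The 3-3-1 model with minimal ISS neutrinos}

We follow the conventions of Ref.~\cite{Hong}. Besides the lepton antitriplets $L_a$ and singlets $e_{aR}$, there are neutral singlets $\nu_{IR}$ and $X_{IR}$ with $I=1,2$. The scalars are three triplets $\eta,\rho,\chi$ and a singlet $h^+$. The vacuum expectation values of $\eta$ and $\rho$ define $t_\beta=v_2/v_1$ and $v=(v_1^2+v_2^2)^{1/2}=246.22$ GeV. The relevant Yukawa terms are
\begin{equation}
-\mathcal{L}=\overline{e_R}Y^e\eta^TL+\overline{\nu_R}Y^\nu\rho^TL+\overline{\nu_R}M_R(X_R)^c+\tfrac12\overline{X_R}\mu_X(X_R)^c+\overline{(X_R)^c}\,Ye_Rh^++\mathrm{h.c.},
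\end{equation}
where the $2\times3$ matrix $Y$ is called $Y^h$ in Ref.~\cite{Hong}. We work in the charged lepton mass basis, $\hat m=\mathrm{diag}(m_e,m_\mu,m_\tau)$, and choose $M_R=\mathrm{diag}(M_1,M_2)$ with $\mu_X$ a general symmetric matrix.

In the basis $(\nu_L,\nu_R^c,X_R^c)$ the neutrino mass and mixing matrices are
\begin{equation}
\mathcal{M}^\nu=\begin{pmatrix}0&m_D^T&0\\ m_D&0&M_R\\0&M_R&\mu_X\end{pmatrix},\qquad
U^\nu=\begin{pmatrix}U_0\\U_1\\U_2\end{pmatrix},\qquad U^{\nu T}\mathcal{M}^\nu U^\nu=\hat M,
\end{equation}
with $m_D=-Y^\nu v_2/\sqrt2$ and $\hat M=\mathrm{diag}(m_{n_1},\dots,m_{n_7})$. The blocks $U_0,U_1,U_2$ have 3, 2 and 2 rows.

Since $m_D$ is a $2\times3$ matrix, there is a unit vector $u$ with $m_Du=0$. Then $(u,0,0)^T$ is an exact null vector of $\mathcal{M}^\nu$. Oscillation data allow only one massless neutrino, so this vector is column $i_0$ of $U^\nu$, with $i_0=1$ (NO) or $i_0=3$ (IO). The other columns are orthogonal to it. Hence
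\begin{equation}\label{eq:null}
m_Du=0,\qquad (u^\dagger U_0)_i=\delta_{ii_0},\qquad u_a=(U_{\rm PMNS})_{ai_0}.
\end{equation}
We rephase the charged leptons to make all $u_a$ positive, and define
\begin{equation}
r=u_\tau/u_\mu,\qquad r_e=u_e/u_\mu.
\end{equation}

The physical charged Higgs bosons $H^\pm_{1,2}$ are mixtures of the doublet state $H^\pm=s_\beta\eta^\pm+c_\beta\rho^\pm$ and the singlet:
\begin{equation}
H^\pm=\sum_ko_kH_k^\pm,\qquad h^\pm=\sum_k\sigma_kH_k^\pm,\qquad o=(c_\alpha,s_\alpha),\quad\sigma=(-s_\alpha,c_\alpha).
\end{equation}
Their couplings are $\mathcal{L}=-\sum_k\bar n\,(g^L_kP_L+g^R_kP_R)\,e\,H_k^++\mathrm{h.c.}$, where
\begin{equation}\label{eq:g}
g^L_k=-\frac{\sqrt2\,o_k}{vt_\beta}U_1^Tm_D,\qquad
g^R_k=-\frac{\sqrt2\,t_\beta o_k}{v}U_0^\dagger\hat m+\sigma_kU_2^\dagger Y.
\end{equation}
The lepton couplings of the 3-4-1 model in Ref.~\cite{Nha} have the same structure.

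As in Ref.~\cite{Hong}, we take the $SU(3)_L$ scale to be $v_3=20$ TeV and the exotic leptons to be flavor aligned. We omit the flavor-diagonal loops of the exotic particles and heavy neutral bosons, which change $\Delta a_\mu$ by $\mathcal{O}(10^{-11})$ or less \cite{Hue21b}.

\section{\label{sec:analytic}Dipole matrix and analytic formulas}

\subsection{Sum rule}

We normalize the deviation of the dipole Hamiltonian from the SM as
\begin{equation}
\mathcal{H}=\frac{e}{16\pi^2}\,C_{ab}\,\bar e_a\sigma_{\mu\nu}P_Re_bF^{\mu\nu}+\mathrm{h.c.}
\end{equation}
The magnetic moments, electric dipole moments $d_{e_a}$ and radiative decay rates are \cite{Crivellin}
\begin{align}
\Delta a_{e_a}+i\frac{2m_a}{e}d_{e_a}&=-\frac{m_a}{4\pi^2}C_{aa},\label{eq:obs}\\
\Br(e_b\to e_a\gamma)&=\frac{3\alpha_{\rm em}\left(|C_{ab}|^2+|C_{ba}|^2\right)}{4\pi G_F^2m_b^2}\,\Br(e_b\to e_a\bar\nu\nu).\label{eq:br}
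\end{align}
The experimental limits bound $(|C_{ab}|^2+|C_{ba}|^2)^{1/2}$ by $2.44\times10^{-7}$, $2.14\times10^{-7}$ and $1.14\times10^{-11}\,\GeV^{-1}$ for the pairs $\tau\mu$, $\tau e$ and $\mu e$, respectively.

For external lepton masses small compared with the boson masses, the complete $W$ and $H_k^\pm$ contribution is \cite{Lavoura,Crivellin,Hong}
\begin{align}\label{eq:C}
C={}&\sum_k\frac1{m_{H_k}^2}\Big[g_k^{L\dagger}\hat Mf_\Phi(x_k)\,g^R_k+g_k^{L\dagger}\tilde f_\Phi(x_k)\,g^L_k\,\hat m\Big]\nonumber\\
&+\frac2{v^2}\,U_0\Big[\tilde f_V(x_W)-\tilde f_V(0)\Big]U_0^\dagger\hat m+\hat mB,
\end{align}
where $x_k=\hat M^2/m_{H_k}^2$, $x_W=\hat M^2/m_W^2$, and
\begin{equation}\label{eq:B}
B=\sum_k\frac1{m_{H_k}^2}\,g_k^{R\dagger}\tilde f_\Phi(x_k)\,g^R_k.
\end{equation}
The functions are listed in Appendix~\ref{app:f}. Because $\tilde f_\Phi>0$, the Hermitian matrix $B$ is positive semidefinite.

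Now multiply Eq.~\eqref{eq:C} from the left by $u^\dagger$. The first line vanishes, since $g^L_ku\propto U_1^Tm_Du=0$. In the $W$ term, Eq.~\eqref{eq:null} selects the massless state, for which the bracket is zero. What remains is
\begin{equation}\label{eq:sum}
u^\dagger C=u^\dagger\hat mB,\qquad B\ge0.
\end{equation}
No expansion in $m_D/M_R$ or $\mu_X$ has been made. The derivation holds for any number of singlets and charged Higgs bosons, provided $m_D$ has a null vector.

The muon column of Eq.~\eqref{eq:sum} reads
\begin{equation}\label{eq:mucol}
C_{\mu\mu}+rC_{\tau\mu}+r_eC_{e\mu}=m_\mu B_{\mu\mu}+r\,m_\tau B_{\tau\mu}+r_em_eB_{e\mu}.
\end{equation}
For $B=0$ and $C_{e\mu}=0$ it gives $|C_{\mu\mu}/C_{\tau\mu}|=r$, which is the origin of the ceiling in Ref.~\cite{Hong}. The term $rm_\tau B_{\tau\mu}$ can have any phase, and it exceeds $m_\mu B_{\mu\mu}$ by a factor of about 30 when the entries of $B$ are comparable.

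A second consequence is $u^\dagger C\hat mu\ge0$. If all LFV dipoles vanish, the loops in Eq.~\eqref{eq:C} therefore obey
\begin{equation}\label{eq:sign}
\sum_au_a^2\,\Delta a_{e_a}\le0,\qquad\sum_au_a^2\,m_ad_{e_a}=0.
\end{equation}
Thus a positive $\Delta a_\mu$ can be balanced by a negative $\Delta a_\tau$, without any radiative LFV decay.

\subsection{Upper bound on $(g-2)_\mu$}

Let $m_-$ be the smaller charged Higgs mass and $M_-$ the smallest of the four heavy neutrino masses. The function
\begin{equation}
P(m,M)=\tilde f_\Phi(M^2/m^2)/m^2
\end{equation}
decreases in both arguments, with $P(m,0)=1/(24m^2)$ and $P(m,m)=1/(48m^2)$ (Appendix~\ref{app:f}). If $\Pi$ projects on the three light states, then as matrices
\begin{equation}
\tilde f_\Phi(x_k)/m_{H_k}^2\le W\equiv P(m_-,0)\,\Pi+P(m_-,M_-)(1-\Pi).
\end{equation}
The vectors $o$ and $\sigma$ are orthonormal, so the cross terms of Eq.~\eqref{eq:g} cancel in the sum over $k$:
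\begin{equation}
B\le\sum_kg_k^{R\dagger}Wg^R_k=Y^\dagger U_2WU_2^\dagger Y+\frac{2t_\beta^2}{v^2}\,\hat mU_0WU_0^\dagger\hat m.
\end{equation}
Using $U_0U_0^\dagger=1$ and $U_2U_2^\dagger=1$, we obtain $0\le B\le B_{\max}$ with
\begin{equation}\label{eq:Bmax}
B_{\max}=\|Y\|^2P(m_-,M_-)+\frac{\theta^2\|Y\|^2+2t_\beta^2m_\tau^2/v^2}{24m_-^2}.
\end{equation}
Here $\|\cdot\|$ is the largest singular value, and $\theta=\|U_2\Pi\|$ measures the active--sterile mixing.

Write $B=B_{\max}/2+B'$, so that $\|B'\|\le B_{\max}/2$. By the Cauchy--Schwarz inequality, the right-hand side of Eq.~\eqref{eq:mucol} differs from $m_\mu B_{\max}/2$ by at most $\Omega B_{\max}/2$, where
\begin{equation}
\Omega=\|\hat mu\|/u_\mu=\left(m_\mu^2+r^2m_\tau^2+r_e^2m_e^2\right)^{1/2}.
\end{equation}
Equation~\eqref{eq:obs} then gives
\begin{equation}\label{eq:disk}
\left|\Delta a_\mu+i\frac{2m_\mu}{e}d_\mu+\frac{m_\mu^2B_{\max}}{8\pi^2}\right|\le a_{\rm LFV}+\frac{m_\mu\Omega B_{\max}}{8\pi^2},
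\end{equation}
with $a_{\rm LFV}=m_\mu\left(r|C_{\tau\mu}|+r_e|C_{e\mu}|\right)/(4\pi^2)$. In particular,
\begin{equation}\label{eq:bound}
\Delta a_\mu\le a_{\rm LFV}+\frac{m_\mu(\Omega-m_\mu)}{8\pi^2}B_{\max}.
\end{equation}
The first term is the earlier ceiling. We show next that the second term cannot be dropped.

\subsection{Explicit solutions}

For $\mu_X,m_D\ll M_R$, define $R=m_D^\dagger M_R^{-1}$. The mixing blocks become \cite{Hong}
\begin{align}
U_0&\simeq\Big(U_{\rm PMNS},\tfrac{iR}{\sqrt2},\tfrac R{\sqrt2}\Big),\qquad U_1\simeq\Big(0,\tfrac{-i}{\sqrt2},\tfrac1{\sqrt2}\Big),\nonumber\\
U_2&\simeq\Big(-R^\dagger U_{\rm PMNS},\tfrac i{\sqrt2},\tfrac1{\sqrt2}\Big).
\end{align}
Inserting them in Eq.~\eqref{eq:C} gives
\begin{equation}\label{eq:Cexp}
C\simeq-R\,\cF\,Y+\hat m\,Y^\dagger\cP\,Y+R\,\cG\,R^\dagger\hat m.
\end{equation}
The three $2\times2$ matrices are diagonal. With $x_{Ik}=M_I^2/m_{H_k}^2$ and $F(x)=xf_\Phi(x)$, their entries are
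\begin{align}
\cF_I&=\frac{\sqrt2s_\alpha c_\alpha}{vt_\beta}\left[F(x_{I2})-F(x_{I1})\right],\qquad\cP_I=\sum_k\sigma_k^2P(m_{H_k},M_I),\label{eq:FP}\\
\cG_I&=\frac2{v^2}\Big\{\tilde f_V(M_I^2/m_W^2)+\tfrac5{12}+\sum_ko_k^2\big[F(x_{Ik})+t_\beta^{-2}x_{Ik}\tilde f_\Phi(x_{Ik})\big]\Big\}.
\end{align}
Equation~\eqref{eq:Cexp} drops corrections of relative order $R^2$ and $\mu_X^2/M_R^2$, and terms of $B$ containing $t_\beta\hat m/v$. Its last term is controlled by
\begin{equation}\label{eq:Gb}
0\le\cG_I\le\frac{2}{v^2}\left(\frac12+\frac1{12t_\beta^2}\right).
\end{equation}
We solve with the first two terms and bound the third in Sec.~\ref{sec:num}.

The oscillation data leave the $e$ and $\mu$ rows of $R$ free. To see this, let these rows form any invertible matrix $Q$ and set
\begin{equation}\label{eq:RQ}
R=TQ,\qquad T=\begin{pmatrix}1&0\\0&1\\-r_e/r&-1/r\end{pmatrix}.
\end{equation}
Then $u^\dagger R=0$. The observed light mass matrix is symmetric and annihilates $u$, so $m_\nu=Tm_\nu'T^T$, where $m'_\nu$ is its $e$--$\mu$ block. The ISS relation $m_\nu=R^*\mu_XR^\dagger$ is therefore solved by
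\begin{equation}\label{eq:muX}
\mu_X=(Q^*)^{-1}m'_\nu(Q^\dagger)^{-1}.
\end{equation}

\textit{Texture A.} With positive $y_1,y_2,y_\tau$ and a small $\epsilon\ne0$, take
\begin{equation}\label{eq:A}
Y=\begin{pmatrix}0&y_1&0\\0&y_2&-y_\tau e^{i\varphi}\end{pmatrix},\qquad
Q=\begin{pmatrix}-\epsilon\,\cF_2y_2/(\cF_1y_1)&\epsilon\\R_{\mu1}&m_\mu\cP_2y_2/\cF_2\end{pmatrix}.
\end{equation}
The electron column of $C$ vanishes because that of $Y$ does. The first row of $Q$ gives $C_{e\mu}=0$, and its last entry gives $C_{\mu\tau}=0$. Furthermore,
\begin{equation}\label{eq:CA}
C_{\mu\mu}=-R_{\mu1}\cF_1y_1+m_\mu\cP_1y_1^2,\qquad|C_{e\tau}|=|\epsilon\cF_2|y_\tau.
\end{equation}
Equation~\eqref{eq:mucol} now reads
\begin{equation}\label{eq:amuA}
\Delta a_\mu+i\frac{2m_\mu}ed_\mu=\frac{m_\mu}{4\pi^2}\Big[rm_\tau\cP_2y_2y_\tau e^{-i\varphi}-m_\mu\left(\cP_1y_1^2+\cP_2y_2^2\right)+rC_{\tau\mu}\Big].
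\end{equation}
Since $C_{\mu\mu}$ is linear in the free parameter $R_{\mu1}$, we may prescribe $C_{\tau\mu}$ at will. For $C_{\tau\mu}=0$, both $\tau\to\mu\gamma$ amplitudes and both $\mu\to e\gamma$ amplitudes vanish, while $\Delta a_\mu$ does not. The matrix $Q$ is invertible whenever $C_{\mu\mu}\ne m_\mu B_{\mu\mu}$.

This texture also shows that Eq.~\eqref{eq:bound} is essentially optimal. At $\varphi=0$ and fixed $y^2=y_2^2+y_\tau^2$, and neglecting $m_e$,
\begin{equation}\label{eq:opt}
\max\left(rm_\tau y_2y_\tau-m_\mu y_2^2\right)=\tfrac12y^2(\Omega-m_\mu).
\end{equation}
We also have $\|Y\|^2\le y^2+y_1^2$ and $\cP_2\ge c_\alpha^2P(m_{H_2},M_2)$. If $m_{H_2}=m_-$ and $M_2=M_-$, Eq.~\eqref{eq:amuA} therefore reproduces Eq.~\eqref{eq:bound} up to relative terms of order $s_\alpha^2$ and $y_1^2/y^2$, and the small last term of Eq.~\eqref{eq:Bmax}.

\textit{Texture B.} Texture A leaves $(g-2)_e$ at its SM value. To shift it as well, take
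\begin{equation}\label{eq:Btex}
Y=\begin{pmatrix}0&y_1&-y_\tau\\y_e&0&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&R_{e2}\\R_{\mu1}&0\end{pmatrix}.
\end{equation}
Then $C_{e\mu}=C_{\mu e}=C_{e\tau}=0$ without any tuning, and
\begin{align}\label{eq:CB}
C_{\mu\mu}&=-R_{\mu1}\cF_1y_1+m_\mu\cP_1y_1^2,&C_{ee}&=-R_{e2}\cF_2y_e+m_e\cP_2y_e^2,\nonumber\\
C_{\tau\mu}&=R_{\mu1}\cF_1y_1/r-m_\tau\cP_1y_1y_\tau,&C_{\tau e}&=(r_e/r)R_{e2}\cF_2y_e,\nonumber\\
C_{\mu\tau}&=-(y_\tau/y_1)\,C_{\mu\mu}.
\end{align}
Here the cancellation in $\tau\to\mu\gamma$ is only partial, because $C_{\mu\tau}$ grows with $y_\tau$.

\subsection{The decays $\tau\to3\mu$ and $Z\to\tau\mu$}

The couplings that generate $B_{\tau\mu}$ also generate right-handed nondipole operators. The shift of the right-handed $Z$ coupling, in units of $g/c_W$ and at zero momentum, is (Appendix~\ref{app:Z})
\begin{equation}\label{eq:dg}
\delta g_{ab}=-\frac{s_\alpha^2c_\alpha^2}{64\pi^2}\sum_IY_{Ia}^*Y_{Ib}J_I.
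\end{equation}
It gives $\Br(Z\to\tau^\pm\mu^\mp)\simeq m_Z^3|\delta g_{\mu\tau}|^2/(3\pi v^2\Gamma_Z)=0.53\,|\delta g_{\mu\tau}|^2$.

The four-lepton interaction is $(\bar\mu\gamma^\nu P_R\tau)\,\bar\mu\gamma_\nu(g_{RR}P_R+g_{RL}P_L)\mu$, with
\begin{align}
g_{RR}&=g_{\rm box}-\frac{4s_W^2}{v^2}\delta g_{\mu\tau}+g_\gamma,\qquad g_{RL}=\frac{2-4s_W^2}{v^2}\delta g_{\mu\tau}+g_\gamma,\label{eq:gRR}\\
g_{\rm box}&=-\frac1{64\pi^2}\sum_{I,J}Y_{I\mu}^*Y_{I\tau}|Y_{J\mu}|^2K_{IJ}.\label{eq:box}
\end{align}
The integrals $J_I$ and $K_{IJ}$ and a bound on the photon penguin $g_\gamma$ are given in Appendix~\ref{app:Z}. For massless final leptons, this interaction contributes \cite{Kuno}
\begin{equation}\label{eq:3mu}
\Br_{\rm c}=\frac{2|g_{RR}|^2+|g_{RL}|^2}{8G_F^2}\,\Br(\tau\to\mu\bar\nu\nu).
\end{equation}
The dipole alone contributes $\Br_{\rm d}=2.2\times10^{-3}\,\Br(\tau\to\mu\gamma)$ \cite{Kuno}. By the triangle inequality, $\Br(\tau\to3\mu)$ lies between $(\sqrt{\Br_{\rm c}}\mp\sqrt{\Br_{\rm d}})^2$.

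At fixed $B_{\tau\mu}$, the box grows with the square of the muon couplings. It is therefore reduced by a hierarchy $y_2\ll y_\tau$ in texture A, or by light $H_2^\pm$ and singlet neutrinos.

\section{\label{sec:num}Numerical discussion}

All numbers below are evaluations of the formulas above; no scan is involved. We use $m_\mu=0.10566$ GeV, $m_\tau=1.77686$ GeV and $s_W^2=0.231$. The oscillation input is the NuFIT 6.0 best fit without the tabulated atmospheric data \cite{NuFIT}. For NO it is
\begin{equation}
s_{12}^2=0.307,\quad s_{23}^2=0.561,\quad s_{13}^2=0.02195,\quad\delta=177^\circ,
\end{equation}
which gives $r=1.807$ and $r_e=2.995$. This matches the ratio $1.8$ quoted in Ref.~\cite{Hong}. For IO, $s_{23}^2=0.562$ gives $r=0.883$.

Suppose that both charged Higgs bosons and all heavy neutrinos have masses above $\Lambda$. Equation~\eqref{eq:bound} becomes
\begin{equation}\label{eq:num}
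\frac{\Delta a_\mu}{10^{-9}}\le A_1\sqrt{\frac{\Br(\tau\to\mu\gamma)}{4.2\times10^{-8}}}+A_2\,\frac{\|Y\|^2}{4\pi}\left(\frac{1\ \mathrm{TeV}}{\Lambda}\right)^2,
\end{equation}
with $(A_1,A_2)=(1.18,1.09)$ for NO and $(0.58,0.51)$ for IO. The omitted $\mu\to e\gamma$ term is of order $10^{-13}$ in $\Delta a_\mu$. For $\|Y\|^2=4\pi$, $t_\beta\le20$ and $\theta^2\le3\times10^{-3}$, the last term of Eq.~\eqref{eq:Bmax} raises $A_2$ by at most $1.3\%$.

For this input, the exclusion of $\Delta a_\mu\ge2.01\times10^{-9}$ is thus valid for all couplings with $\|Y\|^2\le4\pi$ when $\Lambda\ge1.2$ TeV. Without such a restriction it fails, as the three NO points in Table~\ref{t:points} show.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
&P1&P2&P3\\\hline
Texture&A ($\varphi=0$)&A ($\varphi=0$)&B\\
$m_{H_1},\,m_{H_2}$ [TeV]&1.5, 0.25&4, 1&1.2, 0.2\\
$M_1,\,M_2$ [TeV]&0.75, 0.25&2, 1&0.2, 0.2\\
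$s_\alpha,\,t_\beta$&0.2, 1.5&0.1, 0.5&0.2, 1.5\\
$y_1,\,y_\tau$&0.75, 2&0.6, 3.5&1.25, 0.28\\
$y_2$ (A) or $y_e$ (B)&0.46&1.5&0.3\\
$R_{\mu1}$&0.01180&0.01043&0.0117\\
$R_{e2}$&$10^{-4}$&$10^{-4}$&$1.5\times10^{-3}$\\\hline
$\cF_1,\,\cF_2$ [$10^{-5}\,\GeV^{-1}$]&10.62, 5.799&12.41, 8.117&5.799, 5.799\\
$\cP_1,\,\cP_2$ [$10^{-8}\,\GeV^{-2}$]&9.121, 32.07&1.016, 2.065&50.11, 50.11\\
$C_{\tau\mu},\,C_{\mu\tau}$ [$10^{-7}\,\GeV^{-1}$]&0, 0&2.40, 0&1.58, 1.71\\
$\delta g_{\mu\tau}$ [$10^{-5}$]&7.92&6.99&3.01\\
$g_{\rm box},\,|g_\gamma|_{\max}$ [$10^{-9}\,\GeV^{-2}$]&3.33, 0.36&6.77, 0.13&6.76, 0.21\\\hline
$\Delta a_\mu$ [$10^{-9}$]&2.50&2.08&2.05\\
$\Delta a_e$ [$10^{-13}$]&0&0&3.4\\
$\Br(\tau\to\mu\gamma)$&$<10^{-11}$&$4.1\times10^{-8}$&$3.8\times10^{-8}$\\
$\Br(\tau\to e\gamma)$&$1\times10^{-10}$&$6\times10^{-10}$&$1.4\times10^{-9}$\\
$\Br(\tau\to3\mu)$ [$10^{-8}$]&0.12--0.25&0.8--1.4&1.0--1.6\\
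$\Br(Z\to\tau\mu)$&$3\times10^{-9}$&$3\times10^{-9}$&$5\times10^{-10}$\\\hline
\end{tabular}
\caption{Inputs, intermediate quantities and observables for three mISS points. For P1 and P2, $R_{\mu1}$ is the rounded solution of Eqs.~\eqref{eq:CA} and \eqref{eq:amuA} for the listed $C_{\tau\mu}$. The $\tau\to3\mu$ intervals cover both signs of $g_\gamma$ and any dipole interference.}\label{t:points}
\end{table}

Point P1 reaches the central 2023 value with no observable $\tau\to\mu\gamma$. The two terms of $C_{\tau\mu}$ are $\pm5.2\times10^{-7}\,\GeV^{-1}$. This is only about twice the experimental limit, so the present data require no precise cancellation. The point has $\Delta a_\tau\simeq-1.0\times10^{-7}$, in line with Eq.~\eqref{eq:sign} and far below the experimental reach.

Point P2 has masses, $t_\beta$ and Yukawa entries inside the ranges scanned in Ref.~\cite{Hong}. It lies in the $1\sigma$ range of $\Delta a_\mu$ and satisfies the $\tau\to3\mu$ limit. Point P3 lies in the $1\sigma$ ranges of both $\Delta a_\mu$ and $\Delta a_e$, for which Ref.~\cite{Hong} turned to three singlet pairs.

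Points P2 and P3 are close to the limits and rely on $r\simeq1.8$, whereas P1 does not. The other NuFIT 6.0 best fit gives $r=1.37$. In that case, raising $y_2$ to $0.61$ restores $\Delta a_\mu=2.5\times10^{-9}$ at $C_{\tau\mu}=0$, with $\Br(\tau\to3\mu)<9\times10^{-9}$.

To see how closely Eq.~\eqref{eq:num} is approached, keep the masses, $s_\alpha$, $t_\beta$ and $y_1$ of P2. Choose $y^2=4\pi-y_1^2$ at the maximum in Eq.~\eqref{eq:opt}, and saturate $\tau\to\mu\gamma$. This gives $R_{\mu1}=0.0112$ and $\Delta a_\mu=2.23\times10^{-9}$, against the bound $2.27\times10^{-9}$. The radiative decays therefore allow no significantly stronger bound. This particular point is excluded by $\tau\to3\mu$.

We next check the remaining constraints on the three points.

(i) By Eq.~\eqref{eq:Gb}, the last term of Eq.~\eqref{eq:Cexp} shifts $C_{\tau\mu}$ and $C_{\mu\tau}$ by less than $3\times10^{-9}\,\GeV^{-1}$. This gives the upper limit quoted for P1. Together with the $\mathcal{O}(R^3)$ terms, it contributes about $5\times10^{-12}\,\GeV^{-1}$ or less to $C_{e\mu}$ and $C_{\mu e}$, below the MEG II limit. In texture A the entry $R_{e1}$ must follow Eq.~\eqref{eq:A} to $0.4\%$ (P1) or $0.1\%$ (P2). Higher orders displace this zero of $C_{e\mu}$, which can be restored by readjusting $R_{e1}$.

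(ii) Equation~\eqref{eq:muX} reproduces the oscillation data with $\|\mu_X\|\le\|m_\nu\|\,\|Q^{-1}\|^2\lesssim5$ MeV, so the ISS expansion applies. The largest entry of the nonunitarity matrix $RR^\dagger/2$ is the $\mu\mu$ one. It is at most $7\times10^{-5}$, half of the global limit $1.4\times10^{-4}$ \cite{Blennow}.

(iii) Equation~\eqref{eq:dg} gives $|\delta g_{\tau\tau}|\le3.5\times10^{-4}$, smaller than the LEP error $6.2\times10^{-4}$ on this coupling \cite{LEP}. The shifts for muons and electrons are much smaller than their errors.

(iv) With the potential of Appendix~\ref{app:H}, the electroweak vacuum is the tree-level global minimum of the theory below $v_3$, and $\Delta\rho<10^{-4}$. There we also estimate $\Br(h\to\tau\mu)\lesssim\mathcal{O}(10^{-7})$ and a change of a few percent at most in the $h\mu\mu$ coupling.

We have not analyzed quark flavor observables or recast LHC searches. For P1 and P3 the light state $H_2^\pm$ is $96\%$ singlet, its top coupling is suppressed by $s_\alpha/t_\beta=0.13$, and it cannot decay into an on-shell heavy neutrino. A dedicated collider study of these two points remains to be done.

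Finally, we turn to the current SM prediction \cite{WP25}, relative to which the values in Table~\ref{t:points} are about $3\sigma$ too high. Restoring the phase $\varphi$ in P1, at $C_{\tau\mu}=0$, gives
\begin{equation}
\Delta a_\mu=(2.53\cos\varphi-0.03)\times10^{-9},\qquad|d_\mu|=2.4\times10^{-22}\,|\sin\varphi|\ e\,\mathrm{cm}.
\end{equation}
Every currently allowed value of $\Delta a_\mu$ is thus obtained with no observable $\tau\to\mu\gamma$. A null result in this channel would not by itself impose the ceiling $5\times10^{-10}$ found in Ref.~\cite{Nha}. At the current central value, $|d_\mu|=2.3\times10^{-22}\,e\,$cm. This is twice the maximum allowed for $B=0$ and about four times the PSI goal \cite{PSI}. We have not computed the electron electric dipole moment that $\varphi$ induces beyond one loop.

\section{\label{sec:con}Conclusions}

We have determined how radiative LFV decays constrain the muon dipole moments in the 331$\beta$ model with minimal ISS neutrinos. The one-loop dipole matrix obeys $u^\dagger C=u^\dagger\hat mB$ with $B\ge0$, where $u$ is the flavor vector of the massless neutrino. This leads to the bound in Eq.~\eqref{eq:bound}, which holds for all parameters and is approached within $2\%$. The previously reported ceiling is its limit for heavy or weakly coupled singlets.

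Away from that limit, the minimal model reaches $\Delta a_\mu=2.5\times10^{-9}$ with one-loop $\Br(\tau\to\mu\gamma)<10^{-11}$, and it can accommodate the 2023 ranges of $(g-2)_e$ and $(g-2)_\mu$ simultaneously. The flavor violation then appears in nondipole operators. Our three points have $\Br(\tau\to3\mu)$ between $1\times10^{-9}$ and $1.6\times10^{-8}$, within the planned reach of Belle II. Two of them also give $\Br(Z\to\tau\mu)\simeq3\times10^{-9}$, within the reach of FCC-ee.

\appendix

\section{\label{app:H}Higgs sector}

Below $v_3$ the triplets $\eta$ and $\rho$ reduce to two doublets. Let $\phi$ be the combination with the vacuum expectation value, $\phi'$ the orthogonal one, and $\tilde\phi=i\sigma_2\phi^*$. We choose
\begin{align}\label{eq:V}
V={}&\lambda\Big(|\phi|^2+|\phi'|^2-\frac{v^2}2\Big)^2+M_\phi^2\Big|\phi'+\frac{f_h}{M_\phi^2}\tilde\phi\,h^+\Big|^2\nonumber\\
&+\lambda_h|\phi'|^2|h^+|^2+\mu_h^2|h^+|^2+\lambda'_h|h^+|^4,
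\end{align}
with $\lambda_h=f_h^2/M_\phi^2$, $2\lambda v^2=m_h^2$ and $\lambda'_h>0$. When expanded, the quartic terms depend only on $|\phi|^2+|\phi'|^2$ and $|h^+|^2$. Equation~\eqref{eq:V} is therefore a special case of the low-energy potential of Ref.~\cite{Hong}.

Any charged masses and mixing angle are obtained from
\begin{equation}
M_\phi^2=c_\alpha^2m_{H_1}^2+s_\alpha^2m_{H_2}^2,\quad\mu_h^2=\frac{m_{H_1}^2m_{H_2}^2}{M_\phi^2},\quad f_h=\frac{\sqrt2s_\alpha c_\alpha}v\left(m_{H_2}^2-m_{H_1}^2\right).
\end{equation}
Every term of $V$ is nonnegative, and all vanish at the electroweak vacuum, which is thus the global minimum. The points P1, P2 and P3 have $\lambda_h=2.8$, $4.6$ and $1.8$.

Both heavy neutral scalars have mass $M_\phi$, and $h$ has SM couplings at tree level. The general formula of Ref.~\cite{Grimus} reduces to
\begin{equation}
\Delta\rho=\frac{c_\alpha^2\Theta(m_{H_1}^2,M_\phi^2)+s_\alpha^2\Theta(m_{H_2}^2,M_\phi^2)-s_\alpha^2c_\alpha^2\Theta(m_{H_1}^2,m_{H_2}^2)}{8\pi^2v^2},
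\end{equation}
where $\Theta(x,y)=(x+y)/2-xy\ln(x/y)/(x-y)$. Its values are about $8$, $2.5$ and $5$ in units of $10^{-5}$.

We estimate the Higgs couplings to leptons at zero Higgs momentum. The chirally enhanced loop corrects the lepton mass matrix, up to an overall sign, by
\begin{equation}
\delta m_{ab}=\frac{f_h}{16\pi^2t_\beta}\sum_IR_{aI}M_I^2Y_{Ib}\int_0^\infty\frac{t\,dt}{(t+M_I^2)\,\Delta(t)},
\end{equation}
where $\Delta(t)=(t+m_{H_1}^2)(t+m_{H_2}^2)$. This gives $|\delta m_{\mu\mu}|\simeq0.04$, $0.25$ and $0.007$ GeV, with $|\delta m_{\tau\mu}|\simeq|\delta m_{\mu\mu}|/r$. These corrections are absorbed in the physical matrix $\hat m$.

Only the nonlinear dependence of $\delta m$ on the Higgs background $\bar v$ changes the Higgs couplings. That dependence comes from $\Delta$, and Eq.~\eqref{eq:V} gives
\begin{equation}
0\le\left.\frac{\partial\ln\Delta}{\partial\ln\bar v}\right|_{\bar v=v}\le\frac{\lambda_hv^2}{(m_{H_1}+m_{H_2})^2}+m_h^2\left(\frac{c_\alpha^2}{m_{H_1}^2}+\frac{s_\alpha^2}{m_{H_2}^2}\right).
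\end{equation}
The right-hand side equals $0.07$, $0.012$ and $0.08$. This loop therefore changes the $h\mu\mu$ coupling by at most about $3\%$ and induces an $h\tau\mu$ coupling below $10^{-5}$. Wave-function terms carry a factor $m_\tau/v$ and are of similar size by power counting. The resulting $\Br(h\to\tau\mu)\lesssim\mathcal{O}(10^{-7})$ is an order-of-magnitude estimate, four orders below the limit.

\section{\label{app:f}Master one-loop functions}

The scalar functions of Ref.~\cite{Crivellin} and their integral forms are
\begin{align}
f_\Phi(x)&=\frac{x^2-1-2x\ln x}{4(x-1)^3}=\frac12\int_0^1\frac{z(1-z)\,dz}{z+(1-z)x},\\
\tilde f_\Phi(x)&=\frac{2x^3+3x^2-6x+1-6x^2\ln x}{24(x-1)^4}=\frac14\int_0^1\frac{z^2(1-z)\,dz}{z+(1-z)x}.
\end{align}
It follows that $0\le F(x)\le1/4$ and $0\le x\tilde f_\Phi(x)\le1/12$. It also follows that
\begin{equation}
P(m,M)=\frac14\int_0^1\frac{z^2(1-z)\,dz}{zm^2+(1-z)M^2}
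\end{equation}
is positive and decreasing in both masses. The $W$ function
\begin{equation}
\tilde f_V(x)=\frac{-4x^4+49x^3-78x^2+43x-10-18x^3\ln x}{24(x-1)^4}
\end{equation}
increases from $-5/12$ at $x=0$ to $-1/6$ at infinity. These facts give Eq.~\eqref{eq:Gb}.

Table~\ref{t:points} uses the following values:
\begin{center}
\begin{tabular}{c|cccccc}
$x$&$1/36$&$1/16$&$1/4$&$1$&$4$&$9$\\\hline
$F$&0.00605&0.01232&0.03620&$1/12$&0.14480&0.17776\\
$\tilde f_\Phi$&0.03975&0.03788&0.03142&$1/48$&0.010245&0.005902
\end{tabular}
\end{center}

\section{\label{app:Z}One-loop contributions to $Z\to\tau\mu$ and $\tau\to3\mu$}

We work at zeroth order in $R$ and $\mu_X$, where the singlets form two Dirac fermions of masses $M_I$. Left-handed contributions are quadratic in $R$ and are neglected. At zero external momenta, the field $Z_\nu$ and the currents
\begin{equation}
j_I^\nu=\sum_{a,b}Y_{Ia}^*Y_{Ib}\,\bar e_a\gamma^\nu P_Re_b
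\end{equation}
can be treated as constant backgrounds. After the singlet fermions are integrated out, the inverse propagator of $(H^+,h^+)$ is
\begin{equation}
\mathcal{K}=(k+g_ZT_ZZ)^2-\mathcal{M}_H^2-\begin{pmatrix}0&0\\0&1\end{pmatrix}\sum_I\frac{k\cdot j_I}{k^2-M_I^2}.
\end{equation}
Here $g_Z=g/c_W$, $T_Z=\mathrm{diag}(1/2,0)-s_W^2$, and $\mathcal{M}_H^2$ is the charged Higgs mass matrix.

Expand $\mathcal{L}_{\rm eff}=i\int d^4k\,(2\pi)^{-4}\,\mathrm{Tr}\ln\mathcal{K}$ to second order in the backgrounds and rotate to $t=-k^2$. With $G=(t+\mathcal{M}_H^2)^{-1}$, the terms containing the currents are
\begin{equation}\label{eq:Leff}
\mathcal{L}_{\rm eff}=-\frac1{128\pi^2}\sum_{I,J}K_{IJ}\,j_I\cdot j_J-\frac{g_Z}{32\pi^2}\sum_IZ\cdot j_I\int_0^\infty\frac{t^2\,(GT_ZG)_{22}}{t+M_I^2}\,dt,
\end{equation}
where
\begin{equation}
K_{IJ}=\int_0^\infty\frac{t^2\,dt}{(t+M_I^2)(t+M_J^2)}\left(\frac{c_\alpha^2}{t+m_{H_2}^2}+\frac{s_\alpha^2}{t+m_{H_1}^2}\right)^2.
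\end{equation}
The first term of Eq.~\eqref{eq:Leff} gives Eq.~\eqref{eq:box}. The needed values of $m_{H_2}^2K_{IJ}$ are
\begin{align*}
\text{P1:}&\quad m_{H_2}^2(K_{22},K_{12})=(0.312,\,0.136),\\
\text{P2:}&\quad m_{H_2}^2(K_{22},K_{12})=(0.329,\,0.208),\\
\text{P3:}&\quad m_{H_2}^2K_{11}=0.312.
\end{align*}

In the second term, the part of $T_Z$ proportional to the identity cancels against the lepton wave-function renormalization by the Ward identity. The remaining part is $G_{12}^2/2$, and it gives Eq.~\eqref{eq:dg} with
\begin{equation}
J_I=\int_0^\infty\frac{t^2\,dt}{t+M_I^2}\left(\frac1{t+m_{H_2}^2}-\frac1{t+m_{H_1}^2}\right)^2.
\end{equation}
At all three points, the only singlet coupled to both $\mu_R$ and $\tau_R$ has $M_I=m_{H_2}$. With $\xi=m_{H_1}^2/m_{H_2}^2$, one then finds
\begin{equation}
J_I=\frac12-\frac{3\xi}{\xi-1}+\frac{\xi(\xi+2)}{(\xi-1)^2}\ln\xi,
\end{equation}
which equals $1.416$ for $\xi=36$ and $0.849$ for $\xi=16$. Tree-level $Z$ exchange with this vertex gives the $\delta g_{\mu\tau}$ terms of Eq.~\eqref{eq:gRR}.

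The nondipole photon penguin for a neutral fermion and a charged scalar is known \cite{Hisano}. In integral form,
\begin{equation}
|g_\gamma|=\frac{e^2|Y_{I\mu}Y_{I\tau}|}{96\pi^2}\sum_k\sigma_k^2\int_0^1\frac{z^3\,dz}{zm_{H_k}^2+(1-z)M_I^2}\le\frac{e^2|Y_{I\mu}Y_{I\tau}|}{384\pi^2m_{H_2}^2}.
\end{equation}
At the $Z$ pole the same form factor shifts $\delta g_{\mu\tau}$ by about $s_W^2m_Z^2|g_\gamma|/e^2$, which is at most $15\%$ at our points. For this reason $\Br(Z\to\tau\mu)$ is quoted to one digit.

\end{document}
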